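# When does an ideal have a state polyhedron?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jensen found by computer an ideal in four variables whose restricted Gröbner fan is not the normal fan of a polyhedron, and left the case of three variables open. We settle that case and determine in which dimensions regularity can fail. Gröbner fans of curves are always obtained by at most three successive regular subdivisions, but they can be non-regular, even for smooth curves in $\mathbb A^3$. For surfaces, even this weaker property fails. Every finitely generated algebra of positive dimension has a presentation with a non-regular Gröbner fan. On the other hand, every Gröbner fan is the pullback of the normal fan of a polytope under an exponential map.

## 1. Introduction

Let $k$ be a field and $I\subsetneq R=k[x_1,\dots,x_n]$ an ideal. The restricted Gröbner fan $\Sigma(I)$ of Mora and Robbiano [MR] subdivides $\mathbb R^n_{\ge0}$. Its maximal cones, which we call *cells*, correspond to the reduced Gröbner bases of $I$. A weight $w\ge 0$ lies in a cell exactly when, in each element of that basis, the leading term has maximal $w$-weight [FJT, §2]. A *wall* is a common facet of two cells.

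A subdivision of a convex set is *regular* if its cells are the maximal domains on which some convex function is affine. For $\Sigma(I)$ this means being the normal fan of a polyhedron, a *state polyhedron*.

Following Jaume and Rote [JR], a subdivision is *recursively regular* if it is obtained from the trivial one in finitely many rounds, each of which subdivides every current cell regularly. The least number of rounds is its *depth*.

Both properties pass to *sections*. These are pullbacks along affine maps from open convex sets that send generic points to interiors of cells.

**Previous results.** The fan $\Sigma(I)$ is regular if $I$ is homogeneous [BM; S, Chapter 2], if $I$ is principal or zero-dimensional (see [J, §2]), and trivially if $n\le2$.

Jensen [J] found a non-prime, two-dimensional ideal in four variables whose fan has 81 cells and is not regular. His search for an example in three variables was unsuccessful [J, §4.2].

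Fukuda, Jensen and Thomas [FJT] proved that every term order orients the adjacency graph of the cells acyclically, with a unique sink. To my knowledge these are the strongest previous results on the question.

**New results.**

**Theorem A.**

1. If $\dim R/I\le1$, or if $n\le3$, then $\Sigma(I)$ is recursively regular of depth at most three.
2. Over every field, the following ideal in $k[x,y,z]$ has a non-regular fan:
$$(x^4,\ x^3y,\ x^2y^2,\ xy^4,\ y^5,\ \ x^3-x^2yz^2-xy^3,\ \ y^4z^3-x^2yz-xy^3).$$
In characteristic zero, so does the ideal of some smooth, geometrically irreducible curve in $\mathbb A^3$.
3. Let $I=(x-z-u^2,\ y-z^2-u)\subset k[x,y,z,u]$. Every convex function on $\mathbb R^4_{\ge0}$ that is linear on each cell of $\Sigma(I)$ is linear. In particular, $\Sigma(I)$ is not recursively regular.

**Corollary.** In characteristic zero, consider all smooth irreducible closed subvarieties of $\mathbb A^n$ of dimension $d$.

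- Their fans are all regular if and only if $d=0$ or $d\ge n-1$.
- Their fans are all recursively regular if and only if $d\le1$ or $d\ge n-1$.

Indeed, for $d\ge n-1$ the ideal is principal. The remaining counterexamples come from Theorem A by adjoining variables that are either free or set to zero.

Non-regularity is not confined to special varieties. A *presentation* of an algebra $A$ is an isomorphism $A\cong R/I$, in any number of variables.

**Theorem B.** Let $A\neq0$ be a finitely generated $k$-algebra.

1. Every presentation of $A$ has a regular fan if and only if $\dim A=0$.
2. Suppose $A$ is equidimensional and Cohen–Macaulay. Every presentation of $A$ has a recursively regular fan if and only if $\dim A\le1$.

The positive results come from a substitute for the state polytope that exists for every ideal. For a cell $\sigma$, let $S_\sigma\subset\mathbb N^n$ be the set of exponents of its standard monomials. Put
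$$H_\sigma=\sum_{u\in S_\sigma}x^u,\qquad K_\sigma=H_\sigma\prod_{i=1}^n(1-x_i).$$
Then $K_\sigma$ is a polynomial, the K-polynomial of the quotient by the initial ideal [MS, Chapter 1]. Write $e^{-w}=(e^{-w_1},\dots,e^{-w_n})$.

**Theorem C.** Let $P(I)\subset\mathbb R[x_1,\dots,x_n]$ be the convex hull of the $K_\sigma$. For $w\in\mathbb R^n_{>0}$, the linear functional $f\mapsto f(e^{-w})$ is maximized on $P(I)$ exactly on
$$\operatorname{conv}\{K_\sigma:w\in\sigma\}.$$
Thus the vertices of $P(I)$ correspond to the cells. On the open orthant, $\Sigma(I)$ is the pullback of the normal fan of $P(I)$.

## 2. The nonlinear state polytope

For $w\in\mathbb R^n_{>0}$, let $F_T(w)\subset R/I$ be the span of the monomials of weight at most $T$. Put
$$n_\sigma(w,T)=\#\{u\in S_\sigma:w\cdot u\le T\}.$$
We start from the greedy property of standard monomials, which also underlies the usual state polytope.

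**Lemma 1.** We have $n_\sigma(w,T)\le\dim F_T(w)$, with equality for all $T$ if and only if $w\in\sigma$.

*Proof.* Standard monomials are linearly independent, which gives the inequality. If $w\in\sigma$, division by the Gröbner basis never raises the weight, so equality holds.

Conversely, equality for all $T$ implies that the normal form of each monomial involves only monomials of at most its weight. Applying this to the leading monomials of the reduced basis gives $w\in\sigma$. ∎

*Proof of Theorem C.* We have
$$H_\sigma(e^{-w})=\int_0^\infty n_\sigma(w,T)e^{-T}dT\le\int_0^\infty\dim F_T(w)\,e^{-T}dT.$$
Both counting functions are right-continuous step functions, so equality holds exactly when $w\in\sigma$. Now multiply by $\prod_i(1-e^{-w_i})>0$. ∎

The next lemma describes how $H_\sigma$ changes across a wall.

**Lemma 2.** Let $\sigma,\tau$ share a wall, with primitive integer normal $v$ positive on the interior of $\sigma$. Then
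$$H_\sigma-H_\tau=(1-x^v)G,$$
where $G\ne0$ is a power series with nonnegative coefficients. There are an integer $\delta\ge0$ and numbers $c_J\ge0$, not all zero, such that for every $w>0$, as $\varepsilon\to0^+$,
$$G(e^{-\varepsilon w})=\varepsilon^{-\delta}\Big(\sum_{J\subset[n],\,|J|=\delta}\frac{c_J}{\prod_{i\in J}w_i}+O(\varepsilon)\Big).\tag{1}$$

*Proof.* Choose $w^0$ in the relative interior of the wall so that the integer vectors orthogonal to it are exactly $\mathbb Zv$. Since $w^0>0$, each line $u+\mathbb Zv$ meets $\mathbb N^n$ in a finite interval. By Lemma 1, this interval contains equally many points of $S_\sigma$ and $S_\tau$.

Fix $u\in\mathbb N^n$, and take $w$ in the interior of $\sigma$ sufficiently close to $w^0$. The points of $\mathbb N^n$ of $w$-weight at most $w\cdot u$ are those of smaller $w^0$-weight than $u$, together with those in $u-\mathbb Nv$. Hence Lemma 1 gives
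$$G_u:=\#(S_\sigma\cap(u-\mathbb Nv))-\#(S_\tau\cap(u-\mathbb Nv))\ge0.$$
The series $G=\sum G_ux^u$ satisfies the required identity. It is nonzero because $S_\sigma\ne S_\tau$.

Multiplying $G\prod(1-x_i)$ by $1-x^v$ gives the polynomial $K_\sigma-K_\tau$. This multiplication acts line by line and is injective on finitely supported sequences. So $G\prod(1-x_i)$ is supported on finitely many lines, and is therefore a polynomial. Consequently, for large $m$,
$$G=\sum_{u\in\{0,\dots,m\}^n}\frac{G_ux^u}{\prod_{i:u_i=m}(1-x_i)}.$$
Since all $G_u\ge0$, this gives (1). ∎

We call $\delta$ the *order* of the wall. Interchanging $\sigma$ and $\tau$ multiplies $G$ by $x^v$, so it changes neither $\delta$ nor the $c_J$.

## 3. Curves: proof of Theorem A(1)

**Lemma 3.** Let $\Gamma$ be a convex union of at least two cells, and let $\delta$ be the largest order of a wall interior to $\Gamma$. If $\delta\le1$, there is a convex piecewise linear function on $\Gamma$ that bends exactly along the interior walls of order $\delta$.

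*Proof.* Walk around a cone $\rho$ of codimension two that meets the interior of $\Gamma$. Summing the identities of Lemma 2 over the walls crossed gives $\sum_j(1-x^{v_j})G_j=0$. Substitute $x=e^{-\varepsilon w}$ and take the coefficient of $\varepsilon^{1-\delta}$. Only walls of order $\delta$ contribute, and the sums over $j$ below run over these walls.

If $\delta=0$, we get $\sum_jc_{j,\emptyset}v_j=0$. If $\delta=1$, we get
$$\sum_{i=1}^n\frac{L_i(w)}{w_i}=0,\qquad\text{where } L_i(w)=\sum_jc_{j,\{i\}}\,v_j\cdot w.$$
This identity of rational functions forces $L_i$ to be a multiple of $w_i$. But $L_i$ vanishes on $\rho$, which contains a positive vector. Hence $L_i=0$.

Give each wall of order $\delta$ the weight $c=\sum_Jc_J>0$, and give all other walls weight zero. In both cases the weighted normals sum to zero around every such $\rho$.

The interior of $\Gamma$ is simply connected, so they sum to zero along every closed walk through its cells. Thus there are vectors $p_\sigma$ with $p_\sigma-p_\tau=cv$ across each wall. The function equal to $p_\sigma\cdot w$ on $\sigma$ is continuous and convex across each wall, hence convex. ∎

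If $\dim R/I=0$, every wall has order zero. Lemma 3 then recovers the regularity of $\Sigma(I)$.

Now suppose $\dim R/I=1$. We may assume that $k$ is algebraically closed. Each $S_\sigma$ is a disjoint union of a finite set and finitely many rays parallel to coordinate axes. Let $m_i(\sigma)$ be the number of rays in direction $i$. For every $w>0$,
$$H_\sigma(e^{-\varepsilon w})=\varepsilon^{-1}\sum_i\frac{m_i(\sigma)}{w_i}+O(1).\tag{2}$$

Let $b$ run over the places at infinity of the one-dimensional components of $\operatorname{Spec}R/I$. Let $\mu_b$ be the multiplicity of the corresponding component. Let $\nu_{b,i}\ge0$ be the order of the pole of $x_i$ at $b$, taken to be zero if there is none. For positive $w\in\sigma$ we claim that
$$\sum_i\frac{m_i(\sigma)}{w_i}=\lim_{T\to\infty}\frac{\dim F_T(w)}T=\sum_b\mu_b\max_i\frac{\nu_{b,i}}{w_i}.\tag{3}$$

The first equality follows from Lemma 1. For the second, homogeneity and continuity let us assume that $w$ is integral. Then $\bigoplus_TF_T(w)$ is the homogeneous coordinate ring of the closure of the curve in $\mathbb P(1,w_1,\dots,w_n)$, and the limit is its degree. This degree counts the zeros of the homogenizing coordinate on the normalized components, weighted by their multiplicities. The order of vanishing at $b$ is the rational number $\max_i\nu_{b,i}/w_i$. This proves (3).

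In the coordinates $1/w_i$, the left side of (3) is linear and each summand on the right is convex. So each summand is linear on the interior of $\sigma$, and its maximizing index is constant there. Therefore $\Sigma(I)$ refines the regular fan $\Sigma_1$ defined by the convex function
$$\sum_b\ \max_{i:\nu_{b,i}>0}(-w_i/\nu_{b,i}).$$
By (3), the numbers $m_i(\sigma)$ depend only on the cell of $\Sigma_1$ containing $\sigma$.

For a wall $\sigma\cap\tau$ interior to a cell of $\Sigma_1$, equation (2) now gives $(H_\sigma-H_\tau)(e^{-\varepsilon w})=O(1)$. By Lemma 2, the wall has order at most one.

Lemma 3 therefore subdivides each cell of $\Sigma_1$ regularly along its walls of order one. A second application subdivides each resulting cell regularly along its remaining walls, which have order zero. Thus the depth is at most three.

Finally, let $n\le3$ and $I\ne0$. Removing the greatest common divisor gives $I=fJ$, where $J=R$ or $\dim R/J\le1$. We have $\operatorname{in}_wI=\operatorname{in}_w(f)\operatorname{in}_wJ$, and $\operatorname{in}_w(f)$ is the greatest common divisor of this ideal. So $\Sigma(I)$ is the common refinement of $\Sigma(J)$ and the regular fan $\Sigma((f))$. The latter can be absorbed into the first round by adding convex functions. ∎

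## 4. A surface: proof of Theorem A(3)

Write $X,Y,Z,U$ for the weights of $x,y,z,u$. Each pair below generates $I=(x-z-u^2,\ y-z^2-u)$ and has coprime leading terms, which are underlined. Each is therefore a Gröbner basis, and each is reduced.

| Cell | Gröbner basis | Inequalities |
|---|---|---|
| $A$ | $\underline z-x+u^2,\quad\underline y-(x-u^2)^2-u$ | $Z\ge X,2U;\quad Y\ge2X,4U$ |
| $B$ | $\underline z-x+u^2,\quad\underline{x^2}-2xu^2+u^4+u-y$ | $Z\ge X\ge2U;\quad 2X\ge Y$ |
| $C$ | $\underline x-z-u^2,\quad\underline{z^2}+u-y$ | $X\ge Z,2U;\quad2Z\ge Y,U$ |

The involution $(x,y,z,u)\mapsto(y,x,u,z)$ preserves $I$ and gives three more cells $A',B',C'$. There is a closed walk
$$C\to B\to A\to C'\to B'\to A'\to C.$$
Its first three walls contain $(3,1,3,1)$, $(3,6,4,1)$ and $(1,5,2,1)$, respectively, in their relative interiors. The other three follow by symmetry.

The linear forms defining the six walls, each positive on the cell being entered, are
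$$Z-X,\quad Y-2X,\quad2U-Z,\quad U-Y,\quad X-2Y,\quad2Z-U.$$
All six are positive at $(-1,-1,1,1)$. This is a visibility cycle in the sense of Edelsbrunner [E], seen from outside the orthant.

Let $\varphi$ be convex and linear on cells. At each step of the walk, its linear part changes by a nonnegative multiple of the corresponding form. These changes sum to zero. Evaluating at $(-1,-1,1,1)$ shows that all of them vanish.

So $\varphi$ equals a single linear function $\lambda$ on the six cells, and convexity gives $\varphi\ge\lambda$ everywhere. The six cells together contain all four coordinate rays, so convexity also gives $\varphi\le\lambda$. ∎

The cycle argument also applies on any open convex subset of the orthant that contains the six wall points. It shows that no round of regular subdivisions can separate the six cells. Hence **the restriction of $\Sigma(I)$ to some bounded open convex set is not recursively regular.** We use this in Section 7.

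## 5. Three variables: the explicit example

We first construct a non-regular subdivision from a module. Let $F$ be the free $k[z]$-module on $g_1,\dots,g_4$. Let $N$ be the submodule generated by
$$f_1=g_3-zg_1-g_2,\qquad f_2=g_4-g_1-g_2.$$
Give $z$ weight 1 and $g_i$ weight $b_i$, where
$$b=(2X+Y+1,\ X+3Y,\ 3X,\ 4Y+3).\tag{4}$$
Let $\Delta$ be the subdivision of the square $0<X,Y<10$ according to the initial submodule $\operatorname{in}_bN$.

**Lemma 4.** The subdivision $\Delta$ is not regular.

*Proof.* Put
$$f_3=f_2-f_1=g_4-g_3+(z-1)g_1,\qquad f_4=f_1-zf_2=g_3-zg_4+(z-1)g_2.$$
A generating pair whose leading terms involve different $g_i$ is a Gröbner basis. This gives the following cells, with distinct initial submodules.

| Cell | Basis | Leading terms | Inequalities |
|---|---|---|---|
| $D$ | $f_1,f_2$ | $g_3,\ g_4$ | $b_3\ge b_1+1,b_2;\quad b_4\ge b_1,b_2$ |
| $A_1$ | $f_1,f_2$ | $zg_1,\ g_4$ | $b_1+1\ge b_2,b_3;\quad b_4\ge b_1,b_2$ |
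| $A_2$ | $f_1,f_3$ | $g_2,\ g_4$ | $b_2\ge b_1+1,b_3;\quad b_4\ge b_1+1,b_3$ |
| $A_3$ | $f_2,f_3$ | $g_2,\ g_3$ | $b_2\ge b_1,b_4;\quad b_3\ge b_1+1,b_4$ |
| $A_4$ | $f_2,f_4$ | $g_1,\ g_3$ | $b_1\ge b_2,b_4;\quad b_3\ge b_2+1,b_4+1$ |
| $A_5$ | $f_2,f_4$ | $g_1,\ zg_4$ | $b_1\ge b_4\ge b_2;\quad b_4+1\ge b_3$ |

Set
$$\ell_1=b_1+1-b_3,\quad\ell_2=b_2-b_3,\quad\ell_3=b_2-b_4,\quad\ell_4=b_1-b_4.$$
Then $D=\{\ell_1,\dots,\ell_4\le0\}$ is a parallelogram with the following vertices.

| Vertex | Equations | Value of $b$ |
|---|---|---|
| $(6,4)$ | $\ell_1=\ell_2=0$ | $(17,18,18,19)$ |
| $(9,6)$ | $\ell_2=\ell_3=0$ | $(25,27,27,27)$ |
| $(7,4)$ | $\ell_3=\ell_4=0$ | $(19,19,21,19)$ |
| $(4,2)$ | $\ell_4=\ell_1=0$ | $(11,10,12,11)$ |

Substitute these values into the first table. Near the $i$-th vertex, for $i=1,2,3$, the cells $D,A_i,A_{i+1}$ are the regions where $0,\ell_i,\ell_{i+1}$, respectively, is largest. Near the fourth vertex,
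$$A_4=\{\ell_4\ge0,\ \ell_4\ge\ell_1\},\quad A_5=\{\ell_1\ge\ell_4\ge0\},\quad A_1=\{\ell_1\ge0\ge\ell_4\}.$$

Let $\varphi$ be continuous and affine on cells, normalized to vanish on $D$. Then $\varphi=c_i\ell_i$ on $A_i$ for $i\le4$. Continuity near the first three vertices gives $c_1=c_2=c_3=c_4=:c$.

It follows that $\varphi=c\ell_1$ on both edges of $A_5$ at the fourth vertex, and hence on all of $A_5$. So $\varphi$ does not bend between $A_1$ and $A_5$. ∎

Now let $R=k[x,y,z]$ and
$$M=(x,y)(x^2y,\ xy^3,\ x^3,\ y^4)=(x^4,\ x^3y,\ x^2y^2,\ xy^4,\ y^5).$$
For an integer $m\ge0$, embed $F$ in $R$ by
$$(g_1,g_2,g_3,g_4)=(x^2yz^{m+1},\ xy^3,\ x^3(z+1)^m,\ y^4z^3).$$
No monomial occurring in $F$ lies in $M$, and $(x,y)F\subset M$. Thus $I_m=M\oplus N$ is an ideal, and $\operatorname{in}_wI_m=M\oplus\operatorname{in}_wN$.

At $w=(X+m,Y+m,1)$, the degree of $g_i$ is $b_i+4m$. The $g_i$ involve distinct monomials in $x,y$, so $\operatorname{in}_wN$ is the image of $\operatorname{in}_bN$ under $g_i\mapsto\operatorname{in}_w(g_i)$. Hence $\Delta$ is a section of $\Sigma(I_m)$, and $\Sigma(I_m)$ is not regular. The ideal displayed in Theorem A(2) is $I_0$. ∎

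## 6. Three variables: a smooth curve

Assume that $k$ has characteristic zero. We enlarge and perturb a Hilbert–Burch matrix, as is customary in liaison theory (compare [PS]). The point is to preserve the initial ideals on a whole open set of weights.

Take $I=I_{1000}$ and
$$\Omega=\{(X,Y,1):1000<X,Y<1010\}.$$

**Step 1: the matrix.** The $k[z]$-module $R/M$ is finite and free. The coefficient matrix of $f_1,f_2$ has the coprime $2\times2$ minors $(z+1)^{1000}$ and $z^3$, up to sign. So $R/I$ is also free over $k[z]$, and hence is Cohen–Macaulay of codimension two.

Let $h_1=y^5,h_2,\dots,h_7$ be the five generators of $M$ together with $f_1,f_2$. Their syzygy module is projective, hence free by Quillen–Suslin. By the Hilbert–Burch theorem [Ei, Theorem 20.15], the $h_i$ are the signed maximal minors of a $7\times6$ matrix $\Phi$.

For a large integer $t$, put
$$\xi=x^{2t},\qquad\eta=y^{2t},\qquad\mu=x^{19t},\qquad q_i=\xi^{9-i}\eta^i\quad(1\le i\le9).$$
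Define
$$J=\mu I+(q_1,\dots,q_9)=\big(\mu M+(q_1,\dots,q_9)\big)\oplus\mu N.\tag{5}$$
The two summands involve disjoint sets of monomials. As in Section 5, the section of $\Sigma(J)$ on $\Omega$ is a translate of $\Delta$.

Let $\Psi_0$ be the $16\times15$ matrix with rows indexed by $\mu h_1,\dots,\mu h_7,q_1,\dots,q_9$ and with the following syzygies as columns:

- the six columns of $\Phi$, extended by zeros;
- the relation $y^{2t-5}(\mu h_1)-x^{3t}q_1=0$;
- the relations $\eta q_i-\xi q_{i+1}=0$ for $1\le i\le8$.

Deleting the last row leaves a block triangular matrix with determinant $\pm\eta\cdot\eta^8=\pm q_9$. Thus $\Psi_0$ has rank 15, and its signed maximal minors are the listed generators up to a common sign. Since $J$ has codimension two, Hilbert–Burch shows that $\pi_0(v)=\det[\Psi_0\mid v]$ has image $J$ and kernel $\operatorname{im}\Psi_0$.

Let $\Psi=\Psi_0+E$, where $E$ vanishes in the block occupied by $\Phi$ and has general entries of total degree at most one elsewhere. Put $\pi(v)=\det[\Psi\mid v]$ and $J'=\operatorname{im}\pi$.

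**Step 2: $\operatorname{in}_wJ'=\operatorname{in}_wJ$ for all $w\in\Omega$.** All degrees in this step are $w$-degrees, and $O(1)$ is a bound independent of $t$ and of $w\in\Omega$.

Assign weights $r_i$ to the rows: $\deg\mu$ to the first seven, and $\deg q_i$ to the row of $q_i$. Assign weights $s_j$ to the three kinds of columns: $\deg\mu$, $\deg(\mu\eta)$ and $\deg(\eta q_i)$, respectively. Then $\sum r_i=\sum s_j$, and the $(i,j)$ entry of $\Psi_0$ has degree at most $s_j-r_i+O(1)$.

On $\Omega$ we have
$$\deg q_i<18180t,\qquad19000t<\deg\mu<19190t,\qquad\deg(\eta q_i),\ \deg(\mu\eta)>20000t.$$
So $s_j-r_i>800t$ outside the block of $\Phi$. Every entry of $E$ therefore has degree at most $s_j-r_i-t$.

For $v\in R^{16}$ and $u\in R^{15}$, set $\deg v=\max(\deg v_i+r_i)$ and $\deg u=\max(\deg u_j+s_j)$. We have three estimates.

(a) $\deg Eu\le\deg u-t$ and $\deg(\pi v-\pi_0v)\le\deg v-t+O(1)$. The second follows by expanding the determinant.

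(b) $\deg\Psi_0u\ge\deg u-O(1)$. This is Cramer's rule applied to the minor $\pm q_9$, whose degree is exactly $r_{16}$.

(c) Every $h\in J$ equals $\pi_0v$ for some $v$ with $\deg v\le\deg h$. For the monomial summand of (5) this is clear. For $h=\mu(af_1+a'f_2)$ with $a,a'\in k[z]$, the coefficients of $\mu x^3$ and $\mu y^4$ bound the degrees of $a$ and $a'$.

For large $t$, (a) and (b) give $\operatorname{in}(\Psi u)=\operatorname{in}(\Psi_0u)$ for every $u\neq0$. So the images of the two matrices have the same initial forms. Hence a nonzero vector $v$ has least degree in its class modulo $\operatorname{im}\Psi$ if and only if it has least degree modulo $\operatorname{im}\Psi_0$.

For such a vector, (c) gives $\deg\pi_0v\ge\deg v$. Then (a) gives $\operatorname{in}(\pi v)=\operatorname{in}(\pi_0v)$. Degrees are well ordered and $\pi\Psi=0$, so every nonzero element of $J$ or $J'$ is the image of such a vector. This proves the claim, and so $\Sigma(J')$ is not regular.

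**Step 3: smoothness.** We use Bertini's theorem in the following form [Jo, Theorem 6.3]. In characteristic zero, a general member of a base-point-free linear system on a smooth, geometrically irreducible variety is smooth. It is geometrically irreducible if the associated map has image of dimension at least two.

Consider the scheme
$$Z=\{(p,[u])\in\mathbb A^3\times\mathbb P^{14}:\Psi(p)u=0\}.$$
Let $\mathbb P^5$ be the subspace $u_7=\dots=u_{15}=0$. The last nine equations are general members of base-point-free systems. So $Z$ misses the eight-dimensional variety $\mathbb A^3\times\mathbb P^5$.

On the 17-dimensional complement, impose the sixteen equations in order.

- For the first seven, the linear system contains the products of $1,x,y,z$ with $u_7,\dots,u_{15}$. It is base-point-free, and its map has fibres of dimension at most six. The varieties being cut have dimension at least eleven.
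- For the last nine, the system contains these products for all $u_j$, so its map is an embedding. The varieties being cut have dimension at least two.

By Bertini, $Z$ is a smooth, geometrically irreducible curve.

The projection $Z\to\mathbb A^3$ has image $V(J')$, which has dimension one by Step 2. Its nonempty fibres are projective spaces, so they must be points. Therefore $\operatorname{coker}\Psi^{\mathsf T}$ is locally cyclic, with Fitting ideal $J'$. Its projectivization $Z$ is thus isomorphic to $\operatorname{Spec}R/J'$. This completes Theorem A(2). ∎

## 7. Arbitrary algebras: proof of Theorem B

The "if" statements were proved in Section 3. For the converses, we transfer a fan from a subalgebra.

Let $B=k[y_1,\dots,y_r]/I_B$ be a subalgebra of $A=B[x_1,\dots,x_m]$. Let $I_A\subset k[y,x]$ be the ideal of the resulting presentation. Fix a term order $\prec$ on the monomials in $x$, and put
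$$J_\alpha=\Big\{f\in k[y]:fx^\alpha\in\sum_{\beta\prec\alpha}Bx^\beta\text{ in }A\Big\}.$$
Then $J_0=I_B$. The sum $\bigoplus_\alpha x^\alpha J_\alpha$ is an ideal, hence finitely generated. So there is a finite set $\mathcal E$ of exponents such that every $\beta$ has some $\alpha\in\mathcal E$ with $\alpha\le\beta$ coordinatewise and $J_\alpha=J_\beta$.

**Lemma 5.** Suppose each $J_\alpha$ is either $I_B$ or a monomial ideal, possibly the unit ideal. Then the restriction of $\Sigma(I_B)$ to any bounded open convex set $\Omega\subset\mathbb R^r_{>0}$ is a section of $\Sigma(I_A)$.

*Proof.* For each $\alpha\in\mathcal E$ and each $f$ in a finite universal Gröbner basis of $J_\alpha$, choose an element of $I_A$ of the form
$$fx^\alpha+(\text{terms with smaller }x\text{-monomials}).$$
Choose $\omega>0$ inducing $\prec$ on the finitely many $x$-monomials that occur. Scale $\omega$ until the gaps between their weights exceed the $w$-degrees of all the coefficients, for all $w\in\Omega$. For generic $w\in\Omega$ we get
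$$\operatorname{in}_{(w,\omega)}I_A\supset\bigoplus_\alpha x^\alpha\operatorname{in}_wJ_\alpha.$$
The right side is the initial ideal of $I_A$ for a block order. Nested initial ideals of the same ideal are equal, so equality holds. By hypothesis, the right side determines and is determined by $\operatorname{in}_wI_B$. ∎

*Proof of B(1).* First present $k[s]$ by
$$(z,g_1,g_2,g_3,g_4)=(s^3,\ s,\ s^2,\ s^4+s^2,\ s+s^2).$$
As a $k[z]$-module, $k[s]=k[z]\oplus F/N$, with $F$ and $N$ as in Section 5.

Give $z$ weight 1 and $g_i$ weight $b_i+L$, where $b$ is given by (4) and $L$ is large. Each $g_ig_j$ equals a $k[z]$-linear combination of $1,g_1,g_2$, and is the leading term of that relation. So for generic $(X,Y)$ the initial ideal contains $(g_1,\dots,g_4)^2+\operatorname{in}_bN$. The remaining monomials form a basis of $k[s]$, so equality holds. Thus $\Delta$ is a bounded section of the fan of this presentation.

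Now let $\dim A\ge1$. Choose a polynomial subring $k[t]\subset A$ and generators $x_1,\dots,x_m$ over it. Form the ideals $J_\alpha\subset k[t]$. Only finitely many are distinct, so some nonconstant $s\in k[t]$ lies in all the nonzero ones.

Take $B=k[s]$ with the presentation above. Generate $A$ over $B$ by $t,x_1,\dots,x_m$, and order monomials by comparing their $x$-parts first. The ideal attached to $t^jx^\alpha$ is the preimage of the annihilator of $t^j$ in the $B$-module
$$k[t]\Big/\Big(J_\alpha+\sum_{i<j}Bt^i\Big).$$
If $J_\alpha=0$, this annihilator is zero for $j<\deg s$ and is $B$ otherwise. If $J_\alpha\ne0$, it contains $s$. The preimage is therefore $I_B$, $(z,g_1,\dots,g_4)$ or $(1)$. Lemmas 4 and 5 now give a non-regular presentation of $A$. ∎

*Proof of B(2).* Let $d=\dim A\ge2$, and choose a Noether normalization $P=k[z,u,t_3,\dots,t_d]$. By the hypothesis on $A$, both $A$ and $A/P$ are projective $P$-modules. By Quillen–Suslin, $A$ has a $P$-basis $1,a_1,\dots,a_m$.

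Present $B=k[z,u]$ as in Theorem A(3). Generate $A$ over $B$ by the $t_i$ and $a_j$, and use a term order that first compares total degree in the $a_j$.

The monomials of degree at most one in the $a_j$ form a $B$-basis of $A$. Thus $J_\alpha=I_B$ for these monomials, and $J_\alpha=(1)$ for all others. Lemma 5 and the last paragraph of Section 4 give a presentation whose fan is not recursively regular. ∎

## 8. What remains open

These results do not characterize the individual fans that are Gröbner fans. Lemma 2 shows that recursive regularity is not sufficient, even for $n=3$.

To see this, put $p=(1,1,1)$ and $a_i=e_i+p$. Consider the classical twisted triangulation, with cells
$$\langle a_1,a_2,a_3\rangle,\qquad\langle e_i,e_{i+1},a_i\rangle,\qquad\langle e_{i+1},a_i,a_{i+1}\rangle\qquad(i\bmod3).$$
It is recursively regular: first use the function $\max\big(0,\max_i(w_1+w_2+w_3-4w_i)\big)$, and then add the three diagonals.

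Walk around the six outer cells in the direction of increasing $i$. Three of the wall planes contain $p$, and the other three are crossed towards $p$. If this were a Gröbner fan, Lemma 2 would make $H_\sigma(e^{-p})$ increase strictly around a closed walk, which is impossible.

I also do not know whether the Cohen–Macaulay hypothesis in Theorem B(2) can be removed.

## References

- [BM] D. Bayer, I. Morrison, *Standard bases and geometric invariant theory I*, J. Symbolic Comput. 6 (1988).
- [E] H. Edelsbrunner, *An acyclicity theorem for cell complexes in d dimensions*, Combinatorica 10 (1990).
- [Ei] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
- [FJT] K. Fukuda, A. N. Jensen, R. R. Thomas, *Computing Gröbner fans*, Math. Comp. 76 (2007), 2189–2212.
- [J] A. N. Jensen, *A non-regular Gröbner fan*, arXiv:math/0501352.
- [Jo] J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Birkhäuser, 1983.
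- [JR] R. Jaume, G. Rote, *Recursively-regular subdivisions and applications*, arXiv:1310.4372.
- [MR] T. Mora, L. Robbiano, *The Gröbner fan of an ideal*, J. Symbolic Comput. 6 (1988).
- [MS] E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.
- [PS] C. Peskine, L. Szpiro, *Liaison des variétés algébriques I*, Invent. Math. 26 (1974).
- [S] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, AMS, 1996.
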